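\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The size of consistent sets in a family of partial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two disjoint subsets of a partially ordered set are {\em homogeneous} if one lies entirely below the other, or if no element of one is comparable with an element of the other.
Fox proved that every partial order on $n$ elements has two homogeneous sets of size $\Omega(n/\log n)$, and that this is optimal.
Fox and Pach studied the same question for $h \ge 2$ partial orders on a common ground set.
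Here a construction of Kor\'andi and Tomon gives the upper bound $O(n/(\log n)^h)$, while a theorem of Fox and Pham gives the lower bound $n/(\log n)^{C_h}$ with $C_h$ exponential in $h$.
We close this gap for every $h$. For any $h$ partial orders on a set of $n \ge r \ge 2$ elements we show:
\begin{itemize}
	\item
	With $t=\lfloor n/(100r\log n)^h \rfloor$, either one of the orders has a $t$-set lying entirely below another $t$-set, or there are $r$ disjoint $t$-sets that are pairwise incomparable in all of the orders.
	\item
	There are $r$ disjoint sets, each of size at least $n/((16hr)^{27h^3}(\log n)^h)$, every two of which are homogeneous in every one of the orders.
\end{itemize}
For large $n$, the first bound is tight up to a factor depending only on $h$, and the second is tight up to a factor depending only on $h$ and $r$.
\end{abstract}

\section{Introduction}

Throughout this paper, $V$ is a set of $n \ge 2$ elements and logarithms are binary.
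Let $\prec$ be a strict partial order on $V$ and let $A,B \subset V$ be disjoint and nonempty.
We write $A \prec B$ if $a \prec b$ for all $a \in A$ and $b \in B$, and we write $A \parallel B$ if no element of $A$ is comparable with an element of $B$.
The sets $A,B$ are {\em homogeneous} if $A \prec B$, $B \prec A$, or $A \parallel B$.
Given a family $\cP=\{\prec_1,\ldots,\prec_h\}$ of partial orders on $V$, pairwise disjoint nonempty sets $A_1,\ldots,A_r$ are {\em consistent} with $\cP$ if every two of them are homogeneous in every member of $\cP$.

When the orders are linear, large consistent sets are easy to find. One handles the orders one after the other, and cuts the current pair of sets at its median in the next order.
This gives the following lemma, which is the key to Yuster's lower bound on the number of acyclic subgraphs needed to cover the copies of a dag in a random digraph \cite{yuster-2022}.
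For $r=2$, it also underlies the lower bounds in \cite{GMT-2024}.

\begin{lemma}[{\cite[Lemma 4.1]{yuster-2022}}]\label{l:linear}
	Let $r \ge 2$ be a power of $2$ and let $N$ be a positive multiple of $r^h$. Every family of $h$ linear orders on an $N$-element set has $r$ consistent sets, each of size $N/r^h$.
\end{lemma}

Thus each linear order costs one multiplicative factor, which does not depend on the other orders.
For partial orders the same argument breaks down at its second step: between two given sets, a partial order can induce an arbitrary bipartite graph.
So how large are the consistent sets of $h$ partial orders?
Let $g_h(n,r)$ be the largest $t$ such that every family of $h$ partial orders on $V$ has $r$ consistent sets of size $t$.
A weaker requirement arises in discrete geometry, where disjointness graphs are often unions of a few comparability graphs.
Let $b_h(n)$ be the largest $t$ such that every family of $h$ partial orders on $V$ has disjoint $t$-sets $A,B$ with $A \prec_j B$ for some $j$, or with $A \parallel_j B$ for all $j$.
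Plainly,
$$
g_h(n,r) \le g_h(n,2) \le b_h(n)\;.
$$

The case of a single order is well understood. Fox \cite{fox-2006} proved the following bipartite analogue of Dilworth's theorem \cite{dilworth-1950}:
\begin{equation}\label{e:fox}
g_1(n,2)=b_1(n)=\Theta\left(\frac{n}{\log n}\right)\;.
\end{equation}
The problem for several orders goes back to Fox and Pach \cite{FP-2009}, who proved for fixed $h \ge 2$ that
\begin{equation}\label{e:fp}
\frac{n}{2^{(1+o(1))(\log\log n)^h}} \le b_h(n) \le O\left(\frac{n(\log\log n)^{h-1}}{(\log n)^h}\right)\;.
\end{equation}
Kor\'andi and Tomon \cite{KT-2020} removed the iterated logarithms from the upper bound, and Fox and Pham \cite{FP-2024} showed that the loss in the lower bound is only polylogarithmic.
Together, they give the best bounds that we are aware of. For fixed $h$ and $r$ and for large $n$,
\begin{equation}\label{e:known}
\frac{n}{(r\log n)^{C_h}} \le g_h(n,r) \le b_h(n) \le O\left(\frac{n}{(\log n)^h}\right)\;,
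\end{equation}
where the exponent $C_h$ obtained in \cite{FP-2024} grows exponentially with $h$.
These bounds leave the power of $\log n$ undetermined for every $h \ge 2$.
We determine both functions up to a constant factor.

\begin{theorem}\label{t:0}
	For all fixed $h \ge 1$ and $r \ge 2$, both $b_h(n)$ and $g_h(n,r)$ are $\Theta(n/(\log n)^h)$.
\end{theorem}

The upper bound in Theorem \ref{t:0} is that of Kor\'andi and Tomon. The lower bounds follow from our two main results.
The first handles $b_h(n)$, which is its case $r=2$.

\begin{theorem}\label{t:1}
	Let $h \ge 1$ and $r \ge 2$, and suppose that $t=\lfloor n/(100r\log n)^h \rfloor$ is positive.
	For any partial orders $\prec_1,\ldots,\prec_h$ on $V$, one of the following holds:
	\begin{itemize}
		\item there are $t$-sets $A,B$ with $A \prec_j B$ for some $j$;
		\item there are disjoint $t$-sets $A_1,\ldots,A_r$ with $A_i \parallel_j A_{i'}$ for all $i \neq i'$ and all $j$.
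	\end{itemize}
\end{theorem}

In particular, if an $n$-vertex graph is a union of $h$ comparability graphs, then it or its complement contains $K_{t,t}$ with $t=\lfloor n/(200\log n)^h \rfloor$.
We will see in Proposition \ref{prop:upper} that Theorem \ref{t:1} also has the right dependence on $r$.

The first alternative of Theorem \ref{t:1} says nothing about the remaining $h-1$ orders. Our second main result controls all the orders at once, and so extends Lemma \ref{l:linear} to partial orders.

\begin{theorem}\label{t:2}
	Let $h \ge 1$ and $n \ge r \ge 2$. Every family of $h$ partial orders on $V$ has $r$ consistent sets, each of size at least
	$$
	\frac{n}{(16hr)^{27h^3}(\log n)^h}\;.
	$$
\end{theorem}

Fox and Pham actually obtain more than consistency: in each order, their sets form a monotone chain or an antichain.
As the dependence on $r$ in Theorem \ref{t:2} is polynomial, we can recover this stronger conclusion with the optimal power of $\log n$.

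\begin{theorem}\label{t:3}
	Let $h \ge 1$, $k \ge 2$ and $n \ge k^{3^h}$, and put $K_h=27h^3(3^h+h+4)$.
	For any partial orders $\prec_1,\ldots,\prec_h$ on $V$ there are disjoint sets $A_1,\ldots,A_k$, each of size at least $n/(k^{K_h}(\log n)^h)$, such that for every $j$, either $A_1 \prec_j \cdots \prec_j A_k$, or $A_k \prec_j \cdots \prec_j A_1$, or $A_i \parallel_j A_{i'}$ for all $i \neq i'$.
\end{theorem}

Our proofs keep the accounting of Lemma \ref{l:linear}, in which every order is charged one factor. For a partial order this factor is $\log n$.
If the order is sparse, the factor buys a subset on which it breaks into small components.
This property survives all later restrictions, and Lemma \ref{l:linear} can then be applied to a listing of the components.
If the order cannot be made sparse, the same factor buys sets that behave like short intervals of a linear order.

Several ingredients are adapted from elsewhere.
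The sampling in Lemma \ref{l:isolate} is the isolation method of Valiant and Vazirani \cite{VV-1986}.
Finding a chain of sets or else passing to a sparse subposet is a theme of \cite{fox-2006,FP-2009,FP-2024}, and the repeated thinning in Lemma \ref{l:reduce} resembles the iterative sparsification of Nguyen, Scott and Seymour \cite{NSS-2023}.
The use of almost homogeneous parts in Section \ref{s:modules} is in the spirit of work on graphs of bounded VC-dimension \cite{FPS-2019}.

We prove Theorem \ref{t:1} in Section \ref{s:t-1}.
Section \ref{s:modules} introduces approximate modules, gives three examples, and shows how such modules yield consistent sets.
Theorems \ref{t:2} and \ref{t:3} are proved in Section \ref{s:t-2}.
Section \ref{s:final} presents a construction that tracks the dependence on $r$, and ends with two open problems.

\section{Proof of Theorem \ref{t:1}}\label{s:t-1}

Let $\prec$ be a partial order on $V$. For $X \subseteq V$ and $x \in X$, let
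$$
D_X(x)=\{z \in X : z \preceq x\}\;, \qquad U_X(x)=\{z \in X : x \preceq z\}\;,
$$
and let $d_X(x)=|D_X(x)|$ and $u_X(x)=|U_X(x)|$. Both sets contain $x$.
The {\em components} of $\prec$ on $X$ are the vertex sets of the connected components of its comparability graph on $X$.
If $Y \subseteq X$, then each component on $Y$ is contained in a component on $X$.

\begin{lemma}\label{l:isolate}
	Let $X \subseteq V$ be nonempty. Suppose that $u_X(x) \le \Delta$ for all $x \in X$, or that $d_X(x) \le \Delta$ for all $x \in X$.
	Then there is $Y \subseteq X$ with $|Y| \ge |X|/(8\log n)$ such that every component of $\prec$ on $Y$ has at most $\Delta$ elements.
\end{lemma}
\begin{proof}
	Reversing the order if needed, assume that $u_X(x) \le \Delta$ for all $x \in X$.
	Choose $i$ uniformly from $\{1,\ldots,\lfloor \log n \rfloor+1\}$, and let $R$ contain each element of $X$ independently with probability $p=2^{-i}$. Define
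	$$
	Y=\{x \in X : |D_X(x) \cap R|=1\}\;.
	$$

	For $x \in Y$, let $z(x)$ be the only element of $D_X(x) \cap R$.
	If $x,y \in Y$ and $x \prec y$, then $D_X(x) \subseteq D_X(y)$, which forces $z(x)=z(y)$.
	Hence $z(\cdot)$ is constant on each component on $Y$.
	A component on which it takes the value $z$ is contained in $U_X(z)$, so it has at most $\Delta$ elements.

	It remains to estimate $|Y|$. Fix $x \in X$ and write $d=d_X(x)$, so that $1 \le d \le n$.
	With probability $1/(\lfloor \log n \rfloor+1) \ge 1/(2\log n)$ we have $2^{i-1} \le d < 2^i$, that is, $1/2 \le dp < 1$.
	Conditioned on this value of $i$, the probability that $x \in Y$ is
	$$
	dp(1-p)^{d-1} \ge dp\, e^{-p(d-1)/(1-p)} \ge dp\, e^{-dp} \ge \tfrac{1}{2}e^{-1/2} > \tfrac{1}{4}\;,
	$$
	where the second inequality uses $dp \le 1$.
	Therefore ${\mathbb E}[|Y|] \ge |X|/(8\log n)$, and some outcome gives the required set.
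\end{proof}

The point of Lemma \ref{l:isolate} is that the loss in size does not depend on $\Delta$. The components may be far smaller than anything we lose later, at no further cost.

\begin{proof}[Completing the proof of Theorem \ref{t:1}]
	Assume that the first alternative fails.
	Then, in each of the orders, every $x \in V$ has $d_V(x) \le t$ or $u_V(x) \le t$.
	Indeed, otherwise $D_V(x) \setminus \{x\}$ and $U_V(x) \setminus \{x\}$ both have at least $t$ elements, and the former lies below the latter.

	We construct sets $V=X_0 \supseteq X_1 \supseteq \cdots \supseteq X_h$.
	Given $X_{j-1}$, consider the order $\prec_j$. At least half of the elements of $X_{j-1}$ have $d_V(x) \le t$, or at least half have $u_V(x) \le t$.
	Applying Lemma \ref{l:isolate} to such a half, we obtain $X_j$ with $|X_j| \ge |X_{j-1}|/(16\log n)$ on which every component of $\prec_j$ has at most $t$ elements.
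	Let $X=X_h$. Then $|X| \ge n/(16\log n)^h$, and each of the $h$ orders has only components of size at most $t$ on $X$.

	For each $j$, let $\pi_j$ be a linear order on $X$ in which every component of $\prec_j$ is an interval.
	Let $r'$ be a power of $2$ with $r \le r' < 2r$. We have
	$$
	\frac{|X|}{(r')^h} \ge \frac{n}{(32r\log n)^h} \ge 3^h t \ge (2h+1)t\;.
	$$
	Apply Lemma \ref{l:linear} to a subset of $X$ with exactly $(r')^h(2h+1)t$ elements.
	We get sets $B_1,\ldots,B_r$ of size $(2h+1)t$ that are consistent with $\{\pi_1,\ldots,\pi_h\}$.

	Suppose that a component of $\prec_j$ meets both $B_i$ and $B_{i'}$, where $i \neq i'$.
	This component is an interval of $\pi_j$, and $B_{i'}$ lies entirely before or entirely after $B_i$ in $\pi_j$.
	So the component contains the first or the last element of $B_i$ in $\pi_j$.
	For each $i$ and $j$, delete from $B_i$ the at most two components of $\prec_j$ that contain these elements.
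	Each $B_i$ loses at most $2ht$ elements, so what remains of it contains a $t$-set $A_i$.
	No component of any of the orders meets two of the sets $A_1,\ldots,A_r$, which is the second alternative.
\end{proof}

\section{Approximate modules}\label{s:modules}

Recall that a module of a partial order is a set that looks the same from every element outside it. In a linear order, the modules are the intervals.
We need a version that allows a few exceptional elements.

\begin{definition}[$\eps$-module]
	Let $\prec$ be a partial order on $X$. For a nonempty $B \subseteq X$, let $\partial B$ consist of the elements of $B$ together with all $v \in X \setminus B$ for which $\{v\}$ and $B$ are not homogeneous.
	We call $B$ an {\em $\eps$-module} of $X$ if $|\partial B| \le \eps|X|$. The empty set is also regarded as an $\eps$-module.
\end{definition}

If $\emptyset \neq B' \subseteq B$, then $\partial B' \subseteq \partial B$. So every subset of an $\eps$-module is an $\eps$-module.
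All three of the following examples are used in Section \ref{s:t-2}.

\medskip
\noindent {\bf Examples:}
\begin{itemize}
	\item {\em Unions of components}.
	If $B$ is a union of components on $X$, then $\{v\} \parallel B$ for every $v \in X \setminus B$. Hence $\partial B=B$.
	\item {\em Intervals}.
	Define the {\em rank} of $x \in X$ by $\rho(x)=d_X(x)-u_X(x)$.
	Let $z \preceq w$ and let $B=U_X(z) \cap D_X(w)$. We claim that
	\begin{equation}\label{e:interval}
	|\partial B| \le \max\{1,\, \rho(w)-\rho(z)\}\;.
	\end{equation}
	This is clear if $z=w$. Otherwise, let $E=(D_X(w) \setminus D_X(z)) \cup (U_X(z) \setminus U_X(w))$. Then $B \subseteq E$ and $|E| \le \rho(w)-\rho(z)$.
	Consider $v \in X \setminus E$. If $v \preceq w$, then $v \prec z$, and so $\{v\} \prec B$.
	If $z \preceq v$, then $w \prec v$, and so $B \prec \{v\}$.
	If neither holds, then $\{v\} \parallel B$. Thus $\partial B \subseteq E$.
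	\item {\em Sets between two samples}.
	Suppose that $d_X(x) \le \Delta$ and $u_X(x) \le \Delta$ for all $x \in X$.
	For $z_1,\ldots,z_m,w_1,\ldots,w_m \in X$, let $U=\bigcup_i U_X(z_i)$, $D=\bigcup_i D_X(w_i)$, and $B=U \cap D$.
	Anything above an element of $B$ is in $U$, and anything below an element of $B$ is in $D$.
	So if $B$ is nonempty, then $\partial B \subseteq U \cup D$, and
	\begin{equation}\label{e:samples}
	|\partial B| \le 2m\Delta\;.
	\end{equation}
\end{itemize}

Given several orders on $X$, we say that $B$ is a {\em common $\eps$-module} if it is an $\eps$-module of $X$ in each of them. We write $\partial_j B$ for the set $\partial B$ in the order $\prec_j$.
The next lemma shows that a few randomly chosen common modules are almost consistent.

\begin{lemma}\label{l:clean}
	Let $\cP$ be a family of $h$ partial orders on $X$, and let $\eps=1/(16hr)$.
	Suppose that at least half of $X$ is covered by pairwise disjoint common $\eps$-modules, all of the same size $s \ge 1$.
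	Then $\cP$ has $r$ consistent sets, each of size at least $s/2$.
\end{lemma}
\begin{proof}
	Let $M$ be the number of the given modules, so that $M \ge |X|/(2s)$.
	Choose $B_1,\ldots,B_{2r}$ from them uniformly and independently, and define
	$$
	A_i=B_i \setminus \bigcup_{i' \neq i}\, \bigcup_{j=1}^h \partial_j B_{i'}\;.
	$$
	Fix $i' \neq i$ and $j$, and condition on $B_{i'}$. As the given modules are disjoint, the expected size of $B_i \cap \partial_j B_{i'}$ is at most $\eps|X|/M \le 2\eps s$.
	Hence ${\mathbb E}[|B_i \setminus A_i|] \le 2rh \cdot 2\eps s=s/4$.
	By Markov's inequality, $|A_i| \ge s/2$ with probability at least $1/2$.
	So for some outcome, at least $r$ of the sets $A_i$ have size at least $s/2$.

	We check that these sets are consistent. Let $A_i$ and $A_{i'}$ be two of them.
	They are disjoint, since $B_{i'} \subseteq \partial_1 B_{i'}$.
	Fix $j$, and let $x,x' \in A_i$ and $y,y' \in A_{i'}$.
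	Since $x \notin \partial_j B_{i'}$, the pairs $(x,y)$ and $(x,y')$ are related in the same way by $\prec_j$.
	Since $y' \notin \partial_j B_i$, so are the pairs $(x,y')$ and $(x',y')$.
	Thus all pairs of $A_i \times A_{i'}$ are related in the same way, and the two sets are homogeneous in $\prec_j$.
\end{proof}

\section{Proof of Theorems \ref{t:2} and \ref{t:3}}\label{s:t-2}

Fix partial orders $\prec_1,\ldots,\prec_h$ on $V$ and an integer $r$ with $2 \le r \le n$. Set
\begin{equation}\label{e:param}
\eps=\frac{1}{16hr}\;, \qquad \gamma=\eps^{3h}\;, \qquad \eta=\frac{\gamma^{h+1}}{\sqrt{\log n}}\;.
\end{equation}
Note that $\eps \le 1/32$ and that $1/\eps$ is an integer.

For a nonempty $X \subseteq V$, let $\Delta_j(X)$ be the largest of the numbers $d_X(x)$ and $u_X(x)$, $x \in X$, computed in the order $\prec_j$.
This parameter cannot increase when we pass to a subset.
We say that $\prec_j$ is {\em stable} on $X$ if every $Y \subseteq X$ with $|Y| \ge \gamma|X|$ satisfies $\Delta_j(Y) > \eta\Delta_j(X)$.

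We first find a set on which each order is either stable or has small components. Only the orders of the second kind are charged a factor of $\log n$ at this stage.
The stable orders are charged afterwards, through the factor $\eta^2$, when we look for a common module.

\begin{lemma}\label{l:reduce}
	There are $X \subseteq V$ and $J \subseteq \{1,\ldots,h\}$ such that
	\begin{equation}\label{e:size}
	|X| \ge \frac{\gamma^{2h^2}n}{(8\log n)^{h-|J|}}\;,
	\end{equation}
	the order $\prec_j$ is stable on $X$ for every $j \in J$, and all components of $\prec_j$ on $X$ have at most $\eps|X|$ elements for every $j \notin J$.
\end{lemma}
\begin{proof}
	Start with $X=V$ and $J=\{1,\ldots,h\}$, and repeat the following step as long as there is some $j \in J$ for which $\prec_j$ is not stable on $X$.
	Replace $X$ by a subset $Y$ with $|Y| \ge \gamma|X|$ and $\Delta_j(Y) \le \eta\Delta_j(X)$. We call this a {\em thinning} of $\prec_j$.
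	If $\prec_j$ has now been thinned $2h$ times, then $\Delta_j(X) \le \eta^{2h}n$.
	In this case, apply Lemma \ref{l:isolate} to $\prec_j$ and $X$ with $\Delta=\eta^{2h}n$, replace $X$ by the resulting subset, and remove $j$ from $J$.

	No order is thinned more than $2h$ times, so the procedure stops. When it does, $\prec_j$ is stable on $X$ for all $j \in J$.
	There were at most $2h^2$ thinnings and exactly $h-|J|$ applications of Lemma \ref{l:isolate}, which gives \eqref{e:size}.

	Finally, let $j \notin J$. Components do not grow when we pass to a subset, so those of $\prec_j$ on the final set $X$ have size at most
	$$
	\eta^{2h}n=\gamma^{2h} \cdot \frac{\gamma^{2h^2}n}{(\log n)^h} \le \gamma^{2h}8^h|X| \le \eps|X|\;.
	$$
	In the last inequality we used $\gamma^{2h}=\eps^{6h^2} \le \eps^{h+1}$ and $8\eps \le 1$.
\end{proof}

For the rest of the section, $X$ and $J$ are as in Lemma \ref{l:reduce}, and $N=|X|$. Ranks and modules are taken with respect to $X$.

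\begin{lemma}\label{l:module}
	Suppose that $\eps N \ge 1$. Then every $W \subseteq X$ with $|W| \ge N/2$ contains a common $\eps$-module of size at least $\gamma(\eps^2\eta)^{2|J|}N$.
\end{lemma}
\begin{proof}
	The proof has three stages. We first localize to a set $Y$ that is narrow in every order. We then show that many elements of $Y$ have many elements of $Y$ both below and above them in each stable order. Finally, we intersect $Y$ with one random module for each stable order.

	First stage: For each $j$ we partition $X$ into at most $3/\eps$ {\em cells}.
	If $j \notin J$, start with the components of $\prec_j$, and keep merging two parts as long as their union has at most $\eps N$ elements.
	In the end at most one part has size at most $\eps N/2$, so there are at most $2/\eps+1 \le 3/\eps$ parts. These are the cells, and each of them is an $\eps$-module in $\prec_j$.
	If $j \in J$, divide $[-N,N)$ into $2/\eps$ half-open intervals of length $\eps N$. A cell consists of the elements whose rank in $\prec_j$ falls in one of these intervals.
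	By the pigeonhole principle, there is $Y \subseteq W$ that lies within a single cell for every $j$, with
	\begin{equation}\label{e:y}
	|Y| \ge \frac{N}{2}\left(\frac{\eps}{3}\right)^h \ge \frac{N}{2}\,\eps^{2h} \ge 8h\gamma N\;.
	\end{equation}
	The last inequality holds because $16h\eps^h \le 1$.

	Second stage: Fix $j \in J$, write $\Delta=\Delta_j(X)$, and work in the order $\prec_j$.
	Let $Z$ be the set of $x \in Y$ with $d_Y(x) \le \eta\Delta/2$. We claim that $|Z| < 2\gamma N$.
	We may assume that $Z$ is nonempty. Counting comparable pairs in two ways,
	$$
	\sum_{x \in Z} u_Z(x)=\sum_{x \in Z} d_Z(x) \le |Z|\,\eta\Delta/2\;.
	$$
	So the set $Z'$ of $x \in Z$ with $u_Z(x) \le \eta\Delta$ contains at least half of $Z$.
	It satisfies $\Delta_j(Z') \le \eta\Delta$, and therefore $|Z'| < \gamma N$ by stability. This proves the claim.
	Symmetrically, fewer than $2\gamma N$ elements of $Y$ have $u_Y(x) \le \eta\Delta/2$.

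	Call $x \in Y$ {\em rich} if for every $j \in J$, both $d_Y(x)$ and $u_Y(x)$, computed in $\prec_j$, exceed $\eta\Delta_j(X)/2$.
	At most $4h\gamma N$ elements of $Y$ are not rich. By \eqref{e:y}, there are at least $\gamma N$ rich elements.

	Third stage: For each $j \in J$ we define a random set $M_j \subseteq X$ which is always an $\eps$-module in $\prec_j$, and which satisfies
	\begin{equation}\label{e:cover}
	\Pr[x \in M_j] \ge (\eps\eta/16)^2 \qquad \mbox{for every rich } x\;.
	\end{equation}
	Again write $\Delta=\Delta_j(X)$ and work in $\prec_j$.
	A uniformly random element of $Y$ belongs to $D_Y(x)$ with probability at least $\eta\Delta/(2N)$ when $x$ is rich, and the same is true for $U_Y(x)$.

	Suppose first that $\Delta > \eps N/2$. Choose $z,w \in Y$ uniformly and independently, and let $M_j=U_X(z) \cap D_X(w)$.
	If $M_j$ is nonempty then $z \preceq w$. As $z$ and $w$ lie in the same cell, their ranks differ by at most $\eps N$.
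	So $M_j$ is an $\eps$-module, by \eqref{e:interval} and the assumption $\eps N \ge 1$.
	A rich element belongs to $M_j$ with probability at least $(\eta\Delta/(2N))^2 \ge (\eps\eta/4)^2$.

	Suppose next that $\Delta \le \eps N/2$. Let $m=\lfloor \eps N/(2\Delta) \rfloor$, so that $m \ge 1$ and $m \ge \eps N/(4\Delta)$.
	Choose $z_1,\ldots,z_m,w_1,\ldots,w_m \in Y$ uniformly and independently, and let
	$$
	M_j=\Big(\bigcup_{i=1}^m U_X(z_i)\Big) \cap \Big(\bigcup_{i=1}^m D_X(w_i)\Big)\;.
	$$
	This is an $\eps$-module by \eqref{e:samples}. A rich element belongs to the first union with probability at least
	$$
	1-e^{-m\eta\Delta/(2N)} \ge 1-e^{-\eps\eta/8} \ge \eps\eta/16\;.
	$$
	Independently, it belongs to the second union with at least the same probability. So \eqref{e:cover} holds in both cases.

	Choose the sets $M_j$ independently of each other, and let $B=Y \cap \bigcap_{j \in J} M_j$ (so $B=Y$ if $J$ is empty).
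	For $j \in J$ the set $B$ is contained in $M_j$, and for $j \notin J$ it is contained in a cell. Hence it is a common $\eps$-module.
	By \eqref{e:cover} and since $\eps \le 1/16$,
	$$
	{\mathbb E}[|B|] \ge \gamma N(\eps\eta/16)^{2|J|} \ge \gamma(\eps^2\eta)^{2|J|}N\;,
	$$
	and some outcome gives the required module.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{t:2}]
	Let $\sigma=\eps^{26h^3}n/(\log n)^h$. We must find $r$ consistent sets of size at least $\eps^{h^3}\sigma$.
	Any $r$ distinct singletons are consistent, so we may assume that $\eps^{h^3}\sigma > 1$.
	By \eqref{e:size} and since $8\eps \le 1$, we then have
	$$
	\eps N \ge \eps^{1+6h^3+h}\,\frac{n}{(\log n)^h} \ge \sigma > 1\;,
	$$
	so Lemma \ref{l:module} applies.
	Write $q=|J|$. By \eqref{e:param} and \eqref{e:size}, the module that it provides has size at least
	$$
	\gamma \cdot \frac{\eps^{4q}\gamma^{2q(h+1)}}{(\log n)^q} \cdot \frac{\gamma^{2h^2}n}{(8\log n)^{h-q}}
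	\ge \eps^{5h}\gamma^{4h^2+2h+1}\,\frac{n}{(\log n)^h}
	=\eps^{12h^3+6h^2+8h}\,\frac{n}{(\log n)^h} \ge \sigma\;.
	$$
	Observe that the power of $\log n$ here does not depend on $q$.

	Let $s=\lceil \sigma \rceil$. Subsets of modules are modules, so every $W \subseteq X$ with $|W| \ge N/2$ contains a common $\eps$-module of size exactly $s$.
	Remove such modules from $X$ one at a time, until fewer than $N/2$ elements are left.
	The removed modules satisfy the assumption of Lemma \ref{l:clean}.
	That lemma gives $r$ consistent sets, each of size at least $s/2 \ge \eps^{h^3}\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
	Apply Theorem \ref{t:2} with $r=k^{3^h}$. As $16h \le k^{h+4}$, we get consistent sets $B_1,\ldots,B_r$, each of size at least $n/(k^{K_h}(\log n)^h)$.

	Fix $j$ and a set of $m^3$ indices. The relation ``$i<i'$ and $B_i \prec_j B_{i'}$'' is a partial order on these indices, so it has a chain of size $m$ or an antichain of size $m^2$.
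	On such an antichain, the relation ``$i<i'$ and $B_{i'} \prec_j B_i$'' has a chain of size $m$ or an antichain of size $m$.
	In the last case, the corresponding $m$ sets are pairwise incomparable in $\prec_j$, because they are pairwise homogeneous.
	So in all cases we find $m$ indices whose sets, listed by increasing index, satisfy one of the three conclusions for $\prec_j$.
	These conclusions pass to subsequences. Doing this for $j=1,\ldots,h$ in turn leaves $k$ sets, as required.
\end{proof}

\section{Concluding remarks and open problems}\label{s:final}

We have shown that each additional partial order costs exactly one more factor of $\log n$, whether we ask for two sets or for any fixed number of consistent sets.
It is natural to ask also about the dependence on $r$.
The next proposition shows that Theorem \ref{t:1} is optimal in this respect, and that the exponent of $r$ in Theorem \ref{t:2} must be at least $h$.
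The poset $Q$ in its proof is essentially the one that Fox \cite{fox-2006} used for the upper bound in \eqref{e:fox}.
For fixed $r$, the resulting order of magnitude is that of Kor\'andi and Tomon \cite{KT-2020}, so the proposition also supplies the upper bound in Theorem \ref{t:0}.

\begin{proposition}\label{prop:upper}
	Let $h \ge 1$ and $r \ge 2$, and let $n$ be sufficiently large. There are partial orders $\prec_1,\ldots,\prec_h$ on $V$ with the following properties.
	\begin{itemize}
		\item If $A \prec_j B$ for some $j$, then $|A| \le n^{1-1/(2h)}$.
		\item If $A_1,\ldots,A_r$ are disjoint nonempty sets that are pairwise incomparable in all $h$ orders, then one of them has size at most $n\,(600h/(r\log n))^h$.
	\end{itemize}
\end{proposition}
\begin{proof}
	Let $a$ be the least integer for which $b=\lfloor (\log a)/16 \rfloor$ satisfies $(ab)^h \ge n$.
	For large $n$ we have $(ab)^h \le 2^hn$, $a=n^{1/h-o(1)}$, and $b=(1+o(1))(\log n)/(16h)$.
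	By Friedman's theorem \cite{friedman-2008}, for all large $a$ there is a $16$-regular multigraph $H$ on $\{1,\ldots,a\}$ in which all eigenvalues except the largest have absolute value at most $8$.
	By the spectral decomposition, the number of walks of length $\ell$ from a vertex set $S$ to a vertex set $T$ is at least $16^\ell|S||T|/a-8^\ell\sqrt{|S||T|}$.
	If there is no such walk, it follows that
	\begin{equation}\label{e:mix}
	|S||T| \le 4^{-\ell}a^2\;.
	\end{equation}

	Let $Q=\{1,\ldots,b\} \times \{1,\ldots,a\}$. Put $(\alpha,u) \prec (\beta,v)$ if $\alpha<\beta$ and $H$ has a walk of length $\beta-\alpha$ from $u$ to $v$.
	This is a partial order, in which each element is equal or comparable to at most $b \cdot 16^b \le ba^{1/4}$ elements.

	We first show that any two sets $S \parallel T$ in $Q$ satisfy $|S||T| \le 9a^2$.
	Let $s_\alpha$ and $t_\alpha$ be the numbers of elements of $S$ and $T$ with first coordinate $\alpha$.
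	By \eqref{e:mix}, $s_\alpha t_\beta \le 4^{-|\alpha-\beta|}a^2$ for $\alpha \neq \beta$, and this is trivial for $\alpha=\beta$.
	Let $s=s_{\alpha_0}$ be the largest of the $s_\alpha$, and let $t$ be the largest of the $t_\beta$.
	Then $t_\beta^2 \le t \cdot 4^{-|\alpha_0-\beta|}a^2/s$ for all $\beta$. Taking square roots and summing gives $|T| \le 3a\sqrt{t/s}$.
	Symmetrically, $|S| \le 3a\sqrt{s/t}$, and the product of these bounds is $9a^2$.

	Next, let $S_1,\ldots,S_r$ be disjoint, nonempty and pairwise incomparable in $Q$, with $|S_1| \ge \cdots \ge |S_r|$. Let $m=|S_2|+\cdots+|S_r|$.
	By the previous paragraph, $|S_1|m \le 9a^2$.
	The sets of even index have total size at least $m/2$, and so do the sets of odd index, so the previous paragraph also gives $m \le 6a$.
	By the inequality of arithmetic and geometric means,
	\begin{equation}\label{e:prod}
	\prod_{i=1}^r |S_i| \le |S_1|\left(\frac{m}{r-1}\right)^{r-1} \le \frac{(6a)^r}{(r-1)^{r-1}} \le \left(\frac{18a}{r}\right)^r\;.
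	\end{equation}

	Now take $V$ to be any $n$-element subset of $Q^h$, and fix a linear order on $V$.
	Put $x \prec_j y$ if $x_j \prec y_j$ in $Q$, or if $x_j=y_j$ and $x$ precedes $y$ in the fixed linear order.
	Each $\prec_j$ is a partial order. In it, an element is comparable with at most $ba^{1/4}(ab)^{h-1} \le 2^hna^{-3/4} \le n^{1-1/(2h)}$ others, which gives the first property.

	For the second property, let $S_{i,j} \subseteq Q$ be the projection of $A_i$ to the $j$th coordinate.
	For each $j$, the sets $S_{1,j},\ldots,S_{r,j}$ are disjoint and pairwise incomparable in $Q$.
	Since $|A_i| \le \prod_j |S_{i,j}|$, we obtain from \eqref{e:prod} that $\prod_i |A_i| \le (18a/r)^{rh}$.
	Hence the smallest $A_i$ has size at most
	$$
	\left(\frac{18a}{r}\right)^h \le n\left(\frac{36}{rb}\right)^h \le n\left(\frac{600h}{r\log n}\right)^h\;. \qedhere
	$$
\end{proof}

For fixed $h$ and large $n$, Theorem \ref{t:2} and Proposition \ref{prop:upper} place the coefficient of $n/(\log n)^h$ in $g_h(n,r)$ between $r^{-O(h^3)}$ and $O(r^{-h})$.
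The latter value is the one that appears in both Lemma \ref{l:linear} and Theorem \ref{t:1}.

\begin{problem}
	Is there, for every $h$, a constant $c_h>0$ such that $g_h(n,r) \ge c_h\, n/(r\log n)^h$ whenever $n$ is sufficiently large in terms of $h$ and $r$?
\end{problem}

The dependence on $h$ is not settled even for two sets.
For large $n$, Theorem \ref{t:1} and Proposition \ref{prop:upper} show that $b_h(n)(\log n)^h/n$ lies between $(1-o(1))200^{-h}$ and $(300h)^h$.

\begin{problem}
	Does the limit of $b_h(n)(\log n)^h/n$ as $n \to \infty$ exist, and if so, is it at most exponential in $h$?
\end{problem}

\begin{thebibliography}{10}

	\bibitem{dilworth-1950}
	R.~P. Dilworth.
	\newblock A decomposition theorem for partially ordered sets.
	\newblock {\em Annals of Mathematics}, 51(1):161--166, 1950.

	\bibitem{fox-2006}
	J.~Fox.
	\newblock A bipartite analogue of {D}ilworth's theorem.
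	\newblock {\em Order}, 23:197--209, 2006.

	\bibitem{FP-2009}
	J.~Fox and J.~Pach.
	\newblock A bipartite analogue of {D}ilworth's theorem for multiple partial orders.
	\newblock {\em European Journal of Combinatorics}, 30(8):1846--1853, 2009.

	\bibitem{FPS-2019}
	J.~Fox, J.~Pach, and A.~Suk.
	\newblock Erd{\H{o}}s--{H}ajnal conjecture for graphs with bounded {VC}-dimension.
	\newblock {\em Discrete \& Computational Geometry}, 61(4):809--829, 2019.

	\bibitem{FP-2024}
	J.~Fox and H.~T. Pham.
	\newblock A multipartite analogue of {D}ilworth's theorem.
	\newblock arXiv:2401.00827, 2024.

	\bibitem{friedman-2008}
	J.~Friedman.
	\newblock A proof of {A}lon's second eigenvalue conjecture and related problems.
	\newblock {\em Memoirs of the American Mathematical Society}, 195(910), 2008.

	\bibitem{GMT-2024}
	A.~Gir{\~a}o, L.~Michel, and Y.~Tamitegama.
	\newblock Small families of partially shattering permutations.
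	\newblock arXiv:2407.05773, 2024.

	\bibitem{KT-2020}
	D.~Kor{\'a}ndi and I.~Tomon.
	\newblock Improved {R}amsey-type results for comparability graphs.
	\newblock {\em Combinatorics, Probability and Computing}, 29(5):747--756, 2020.

	\bibitem{NSS-2023}
	T.~Nguyen, A.~Scott, and P.~Seymour.
	\newblock Induced subgraph density. {IV}. {N}ew graphs with the {E}rd{\H{o}}s--{H}ajnal property.
	\newblock arXiv:2307.06455, 2023.

	\bibitem{VV-1986}
	L.~G. Valiant and V.~V. Vazirani.
	\newblock {NP} is as easy as detecting unique solutions.
	\newblock {\em Theoretical Computer Science}, 47:85--93, 1986.

	\bibitem{yuster-2022}
	R.~Yuster.
	\newblock The covering threshold of a directed acyclic graph by directed acyclic subgraphs.
	\newblock arXiv:2205.10880, 2022.

\end{thebibliography}
\end{document}
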